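\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{THE OPTIMAL RANK BOUND FOR THE INDEX OF THE CENTRE IN CAPABLE GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a capable group whose derived subgroup is finite of rank $r$. We show that $|H:\Z(H)|\leq |H'|^{(r+3)/2}$ and that equality occurs for every $r$. This determines the optimal exponent in a question of L. Pyber, for which K. Podoski and B. Szegedy obtained $4r$. It follows that $|G:\Z_2(G)|\leq |G'|^{(r+3)/2}$ for every group $G$ with $G'$ finite of rank $r$. Here the exponent, previously $2r$, is within $1/2$ of the best possible.
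\end{abstract}\bigskip

\section{Introduction}

The rank $\rk(G)$ of a finite group $G$ is the least integer $r$ such that all subgroups of $G$ are $r$-generated. For any group $G$ we write $\Z_2(G)$ for its second centre and put
$$Z_G=G'\cap\Z(G),\qquad D(G)=G'/Z_G.$$
By a theorem of P. Hall \cite{hall}, $G/\Z_2(G)$ is finite whenever $G'$ is. I. M. Isaacs \cite{isa} showed that, for finite $G$, the order of $D(G)$ already bounds $|G:\Z_2(G)|$. Podoski and Szegedy \cite{ps05} gave the explicit bound $n^{2\log_2 n}$, where $n=|D(G)|$. In \cite{ps07}, answering two questions of Pyber, they replaced the logarithm by the rank: every finite group satisfies
$$|G:\Z_2(G)|\leq |G'|^{2\rk(G')}\quad\mbox{and}\quad |G:\Z_2(G)|\leq |D(G)|^{4\rk(D(G))}.$$
We know of no later improvement of these general bounds. Our main result strengthens both.

\begin{thm}\label{main}
If $G$ is a group such that $D(G)$ is finite of rank $r$, then
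$$|G:\Z_2(G)|\leq |D(G)|^{(r+3)/2}.$$
\end{thm}

The groups of the form $H=G/\Z(G)$ are called capable. Since $H'\cong D(G)$ and $H/\Z(H)\cong G/\Z_2(G)$, the theorem can be restated as follows.

\begin{cor}\label{cap}
If $H$ is capable and $H'$ is finite of rank $r$, then
$$|H:\Z(H)|\leq |H'|^{(r+3)/2}.$$
\end{cor}

Two special cases were known. The case $r=1$ was proved by Isaacs \cite{isa} under an extra hypothesis on elements of order $4$, and by Podoski and Szegedy \cite{ps05} in general. For capable groups of class two and prime exponent, H. Heineken and D. Nikolova \cite{hn} showed that $H/\Z(H)$ has rank at most $2r+\binom r2=r(r+3)/2$ (see also \cite[Section 6]{mag}).

The rank of $D(G)$ is at most $\rk(G')$ and at most $\log_2|D(G)|$, so we also obtain the following.

\begin{cor}\label{other}
{\rm (i)} If $G'$ is finite of rank $r$, then $|G:\Z_2(G)|\leq |G'|^{(r+3)/2}$.

{\rm (ii)} If $|D(G)|=n$, then $|G:\Z_2(G)|\leq n^{(\log_2n+3)/2}$.
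\end{cor}

It was shown in \cite{ps05} that the exponent in (ii) must be of order $\log n$. The following sharper statements come from elementary examples, for which we claim no originality.

\begin{thm}\label{sharp}
Let $r\geq1$.

{\rm (i)} For every $n\geq2$ there is a finite group $G$ with $D(G)\cong(\mathbb Z/n\mathbb Z)^r$ and $|G:\Z_2(G)|=|D(G)|^{(r+3)/2}$.

{\rm (ii)} If $|G:\Z_2(G)|\leq|G'|^c$ for all finite groups $G$ with $\rk(G')=r$, then $c\geq (r+1)^2/(2r)$.
\end{thm}

Thus Theorem \ref{main} and Corollary \ref{cap} are optimal for every $r$, and Corollary \ref{other}(ii) is optimal whenever $n$ is a power of $2$. For Corollary \ref{other}(i) with $r\geq2$ we do not determine the exact exponent. It lies between $\frac r2+1+\frac1{2r}$ and $\frac r2+\frac32$.

As in \cite{ps07}, we use the Three Subgroup Lemma and regard commutator maps on $C_G(G')$ as homomorphisms. The new ingredient is an induction with two kinds of step. Factoring out a minimal normal subgroup gives the required bound except in one configuration, and there we pass instead to a normal subgroup with cyclic quotient. The second step can incur a loss, which we recover by proving a stronger statement (Proposition \ref{pair}). The classification of finite simple groups enters only through Theorem \ref{ag}.

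\section{Proof of the results}

We write $[x,y]=x^{-1}x^y$ and $[x,y,z]=[[x,y],z]$. We often use the fact that $\Z_2(G)$ centralizes $G'$.

Fix an integer $r\geq1$ and put $\kappa=(r+3)/2$. Call a finite group $G$ \emph{admissible} if $\rk(D(G))\leq r$. If $L$ is a subgroup or a quotient of $G$, then $D(L)$ is a section of $D(G)$, so admissibility is inherited by $L$. Our aim is to show that
$$\eps(G)=\frac{|G:\Z_2(G)|}{|D(G)|^{\kappa}}$$
is at most $1$ for admissible $G$. Note that
\begin{equation}\label{convex}
r+\binom{t+1}2-\kappa t=\frac{(t-2)(t-r)}2\leq0\qquad(2\leq t\leq r).
\end{equation}

The letter $q$ always denotes a prime power greater than $1$, and in a product over $q$ the letter $p$ denotes the prime dividing $q$. For a finite abelian group $X$, let $X_p$ be its Sylow $p$-subgroup, let $X^n$ be its subgroup of $n$-th powers, and let $\rho_q(X)$ be the number of its invariant factors divisible by $q$. The number $\rho_q(X)$ does not increase on passing to subgroups or quotients, and it drops by at most one on passing to a subgroup with cyclic quotient. We have
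$$|X|=\prod_qp^{\rho_q(X)},\qquad |\Hom(X,Y)|=\prod_qp^{\rho_q(X)\rho_q(Y)}.$$
Let $\Sym(X,Y)$ be the group of symmetric bimultiplicative maps $X\times X\to Y$. If $Y$ is cyclic and the exponent of $X$ divides $|Y|$, then a cyclic decomposition of $X$ shows that
$$\rho_q(\Sym(X,Y))=\binom{\rho_q(X)+1}2.$$

We need the following results of M. Aschbacher and R. Guralnick. Parts (i) and (ii) are in \cite{ag84}, where the proof of (i) completes work of R. Steinberg and others. Part (iii) is a special case of \cite[Theorem 3]{ag89}.

\begin{thm}\label{ag}
{\rm (i)} Every finite simple group is generated by two elements.

Let $Y$ be a faithful irreducible $\mathbb F_p\Gamma$-module for a finite group $\Gamma$. Then

{\rm (ii)} $|H^1(\Gamma,Y)|<|Y|$, and

{\rm (iii)} $|\Gamma:\Gamma'|<|Y|$.
\end{thm}

Given a normal subgroup $Y$ of a finite group $G$, define $K$ and $F$ by
$$K/Y=\Z_2(G/Y),\qquad F=\{w\in G'\mid [w,G]\leq Y\}.$$
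Then $[K,G]\leq F\leq K$, $[K,G']\leq Y$ and $D(G/Y)\cong G'/F$. Hence
\begin{equation}\label{quot}
\eps(G)=\eps(G/Y)\,\frac{|K:\Z_2(G)|}{|F:Z_G|^{\kappa}}.
\end{equation}

\begin{lem}\label{central}
Let $G$ be admissible and let $Y$ be a cyclic subgroup of $\Z(G)$. Put $X=G/C_G(F)$ and $K_0=C_K(G')$.

{\rm (i)} $X\cong F/Z_G$ is abelian of exponent dividing $|Y|$.

{\rm (ii)} Commutation embeds $K/K_0$ in $\Hom(D(G),Y)$, so $|K:K_0|\leq|Y|^r$.

{\rm (iii)} The formula $\beta_u(y,z)=[u,y,z]$ defines a homomorphism $u\mapsto\beta_u$ from $K_0$ to $\Sym(X,Y)$ with kernel $\Z_2(G)$.

{\rm (iv)} Let $S$ be the image of this homomorphism. If $\rho_q(X)\geq2$ for all $q$ dividing $|Y|$, then
$$\eps(G)\leq\frac{\eps(G/Y)}{|\Sym(X,Y):S|}.$$
\end{lem}

\begin{proof}
We have $F\leq\Z_2(G)\cap G'$, so $F$ is abelian. Commutation gives a nondegenerate pairing $F/Z_G\times X\to Y$, which proves (i). It also gives a bimultiplicative map $K\times G'\to Y$, which proves (ii).

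The element $[u,y]$ lies in $F$, and modulo $Z_G$ it is multiplicative in both $u\in K$ and $y\in G$. So $[u,y,z]$ is multiplicative in all three variables. If $u\in K_0$, then $u^{yz}=u^{zy}$, because the conjugates of $u$ centralize $[y,z]$. Since
$$u^{yz}=u[u,z][u,y][u,y,z],\qquad u^{zy}=u[u,y][u,z][u,z,y],$$
the map $\beta_u$ is symmetric. It is trivial when $z\in C_G(F)$, so it is defined on $X\times X$. Clearly $\beta_u$ is trivial exactly when $u\in\Z_2(G)$. This proves (iii).

By (\ref{convex}), the hypothesis of (iv) gives $|Y|^r|\Sym(X,Y)|\leq|X|^\kappa$. As $|K:\Z_2(G)|\leq|Y|^r|S|$, the assertion follows from (\ref{quot}).
\end{proof}

Let $M$ be a normal subgroup of $G$ with $G/M$ cyclic. To the pair $(G,M)$ we attach the groups
$$R=G'\cap\Z(M),\qquad A=G'/M'R,\qquad B=R/Z_G,$$
and the numbers $a_q=\rho_q(A)$ and $b_q=\rho_q(B)$. Since $G'\leq M$, both $A$ and $B$ are abelian sections of $D(G)$. Moreover $M'\cap R=Z_M$, so we may identify $D(M)$ with $M'R/R$, and
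\begin{equation}\label{gain}
|D(G)|=|A|\,|B|\,|D(M)|.
\end{equation}

\begin{lem}\label{minimal}
Let $G$ be admissible and let $Y\leq G'$ be a minimal normal subgroup of $G$. Then either $\eps(G)\leq\eps(G/Y)$, or there are a prime $p$ and a normal subgroup $M$ with $G/M$ cyclic such that
$$1<|G:M|\leq p,\qquad a_p>(r+1)/2,\qquad b_p\geq1.$$
\end{lem}

\begin{proof}
By (\ref{quot}), the first alternative holds if $|K:\Z_2(G)|\leq|F:Z_G|^\kappa$. We make two observations. If $Y$ is not central, then it embeds in $F/Z_G$. Also, a normal subgroup $K_1$ of $G$ with $K_1\leq K$ and $K_1\cap Y=1$ lies in $\Z_2(G)$, since $[K_1,G,G]\leq K_1\cap Y$.

\smallskip
\emph{Case 1: $Y$ is the direct product of $k$ copies of a nonabelian simple group $T$.} Then $C_K(Y)\leq\Z_2(G)$. We have $r\geq\max(2,k)$, so $k\leq r\leq|T|^{(r-1)/2}$. By Theorem \ref{ag}(i),
$$|K:\Z_2(G)|\leq|\mathrm{Aut}(Y)|\leq|T|^{2k}k^k\leq|Y|^\kappa.$$

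From now on $Y$ is elementary abelian of order $p^m$.

\smallskip
\emph{Case 2: $K$ does not centralize $Y$.} Then $m\leq r$. The group $K/C_K(Y)$ is a nilpotent normal subgroup of an irreducible subgroup of $\mathrm{GL}_m(p)$, so it is a $p'$-group. Hence
$$|K:C_K(Y)|\leq\prod_{i=1}^m(p^i-1)<|Y|^{(r+1)/2}.$$
Let $Q$ be a Hall $p'$-subgroup of the soluble group $K$. Then $YQ$ is normal in $G$ and $Q$ acts nontrivially on $Y$, so $C_Y(Q)=1$. By the Frattini argument $N_G(Q)$ is a complement to $Y$ in $G$. Therefore $C_K(Y)=Y\times K_1$, where $K_1=C_K(Y)\cap N_G(Q)$ is normal in $G$. Thus $K_1\leq\Z_2(G)$ and $|K:\Z_2(G)|\leq|Y|^\kappa$.

\smallskip
\emph{Case 3: $K$ centralizes $Y$.} The maps $w\mapsto[w,g]$, for $g\in G$, are homomorphisms $F\to Y$ whose kernels intersect in $Z_G$. So $V=F/Z_G$ is elementary abelian, of order $p^t$ say, and $t\leq r$. Put
$$M=C_G(F),\qquad K_0=C_K(M\cap G'),\qquad p^k=|K:K_0|.$$
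We claim that commutation embeds $K/K_0$ in $\Hom(M\cap G',Y)$, and that
\begin{equation}\label{step}
k\leq r,\qquad |K_0:\Z_2(G)|\leq p^{\binom{t+1}2}.
\end{equation}
If $Y$ is central, then $G'\leq M$ and the claim is contained in Lemma \ref{central}.

Suppose that $Y$ is not central. Then $F'\leq Y\cap Z_G=1$, so $Y\leq F\leq M\cap G'$. Both $K$ and $M$ centralize $Y$, so commutation $K\times(M\cap G')\to Y$ is bimultiplicative. For $u\in K$, $y\in M$ and $g\in G$ we have $u^g\in uF$, and hence
\begin{equation}\label{equiv}
[u,y]^g=[u,y^g].
\end{equation}
Thus $K/K_0$ embeds in $\Hom_G((M\cap G')/Z_G,Y)$. The quotient of $(M\cap G')/Z_G$ by the common kernel of these homomorphisms is a direct sum of at most $r/m$ copies of $Y$. Since $\dim\mathrm{End}_G(Y)\leq m$, we get $k\leq r$.

Let $u\in K_0$ and $y\in M$. Since $y^g\in y(M\cap G')$, equation (\ref{equiv}) gives $[u,y]^g=[u,y]$, that is, $[u,y]\in Z_G$. Hence $g\mapsto[u,g]Z_G$ is a $1$-cocycle of $\bar G=G/M$ with values in $V$. As $K_0$ centralizes $F$, this embeds $K_0/\Z_2(G)$ in the group of cocycles $Z^1(\bar G,V)$.

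Regard $Y$ as a submodule of $V$. Then $V/Y$ is a trivial module of dimension $s=t-m$. Put $\bar C=C_G(Y)/M$ and $\Gamma=G/C_G(Y)$. Commutation embeds $\bar C$ as a $G$-module in $\Hom(V/Y,Y)$, so $\bar C$ is a direct sum of at most $s$ copies of $Y$. By the inflation--restriction sequence and Theorem \ref{ag}(ii),
$$\dim Z^1(\bar G,Y)\leq m+\dim H^1(\Gamma,Y)+\dim\Hom_G(\bar C,Y)\leq 2m-1+sm.$$
Since $[\bar C,\bar G]=\bar C$, we have $Z^1(\bar G,V/Y)=\Hom(\Gamma,V/Y)$. This has dimension at most $s(m-1)$ by Theorem \ref{ag}(iii). Altogether
$$\dim Z^1(\bar G,V)\leq(2m-1)(s+1)=\binom{t+1}2-\frac{(m-s-1)(m-s-2)}2\leq\binom{t+1}2,$$
and the claim is proved.

If $t=0$, then $[K,G]\leq Z_G$ and $K=\Z_2(G)$. If $t\geq2$, then the first alternative follows from (\ref{step}) and (\ref{convex}). It also follows from (\ref{step}) if $t=1$ and $k\leq(r+1)/2$. So assume that $t=1$ and $k>(r+1)/2$. In particular $k\geq2$.

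Now $|Y|=p$. If $Y$ is central, then $|G:M|=p$. Otherwise $F=Y\times Z_G$ and $M=C_G(Y)$, so $G/M$ is nontrivial and cyclic of order dividing $p-1$. In both cases $F\leq G'\leq M$, so $F\leq R$ and $b_p\geq1$. Since $[K,M,M]\leq[F,M]=1$, the Three Subgroup Lemma shows that $K$ centralizes $M'$. Thus $K/K_0$ embeds in $\Hom(G'/M'Z_G,Y)$.

If $K\not\leq M$, then $Y$ is central and $G=MK$. This gives $G'=M'[K,G]\leq M'F$ and so $k\leq1$, a contradiction. Hence $K\leq M$ and $K$ centralizes $R$. Therefore $K/K_0$ embeds in $\Hom(A,Y)$, and $a_p\geq k>(r+1)/2$.
\end{proof}

We turn to the passage from $G$ to $M$. Let $G=\langle x\rangle M$ with $M$ normal, and put $P=\Z_2(M)$. Commutation is a bimultiplicative map $P\times M\to R$. It follows that $u\mapsto[u,x]R$ is a homomorphism from $P$ to the abelian group $(P\cap G')/R$. Let $C$ be its image, which is a section of $D(G)$, and put $c_q=\rho_q(C)$. Since $R\leq\Z(M)$, commutators of elements of $C$ with elements of $M$ are well defined, and only the identity of $C$ centralizes $M$.

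The endomorphism $z\mapsto[z,x]$ of $R$ has kernel $Z_G$. So its image $B^\circ=[R,x]$ is isomorphic to $B$. Finally, put
$$\tau(a,b)=\kappa a+(\kappa-1)b-ab.$$

\begin{lem}\label{cyclic}
With this notation, and with $d=|G:M|$, we have
$$\eps(G)\leq\eps(M)\,d\prod_qp^{\,c_q-\tau(a_q,b_q)}.$$
Furthermore, let $p$ be a prime and let $n\geq1$ be a power of $p$.

{\rm (i)} If $A_p^n=1$, then $[C_p^n,M]\leq(B_p^\circ)^n$ and $[C_p^n,G']=1$.

{\rm (ii)} If $B_p^n=1$ and $A_p^n$ is cyclic, then $M/C_M(C_p^n)$ is a cyclic $p$-group.

{\rm (iii)} If $a_q=b_q=0$, then $c_q=0$.
\end{lem}

\begin{proof}
For $u\in P$ and $y\in M$ we have
$$[u,y]^x=[u[u,x],y^x]=[u,y]\,[u,[y,x]]\,[u,x,y^x],$$
and so
\begin{equation}\label{jacobi}
[u,y,x]=[u,[y,x]]\,[u,x,y^x].
\end{equation}
Since $P$ centralizes $M'R$, each $u\in P$ induces a homomorphism $f_u:A\to R$ by commutation. Since $G'=M'[M,x]$, the map $\theta(y)=[y,x]M'R$ is a homomorphism from $M$ onto $A$.

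Let $P_1=\{u\in P\mid[u,x]\in Z_G\}$, the centralizer in $P$ of $xZ_G$. Its index in $P$ is the number of cosets $[u,x]Z_G$ with $u\in P$, which is at most $|B||C|$. For $u\in P_1$, equation (\ref{jacobi}) reads $f_u(\theta(y))=[u,y,x]$. Thus $u\mapsto f_u$ is a homomorphism $P_1\to\Hom(A,B^\circ)$. If $u$ lies in its kernel, then $[u,M]\leq Z_G$ and $[u,x]\in Z_G$, so $u\in\Z_2(G)$. Consequently
$$|G:\Z_2(G)|\leq d\,|M:\Z_2(M)|\,|B|\,|C|\,|\Hom(A,B)|.$$
Together with (\ref{gain}) this gives the stated inequality.

Every element of $C_p^n$ has the form $w=[u,x]^nR$ with $u$ a $p$-element of $P$. By (\ref{jacobi}),
$$[w,y^x]=[[u,y]^n,x]\;f_u(\theta(y)^n)^{-1}\qquad(y\in M).$$
The first factor lies in $(B_p^\circ)^n$. The second depends only on the $p$-component of $\theta(y)^n$, which lies in $A_p^n$.

If $A_p^n=1$, then the second factor is trivial. So is the first when $y\in G'$, since then $[u,y]^n\in f_u(A_p^n)$. This proves (i). If $B_p^n=1$, then the first factor is trivial, so $C_M(C_p^n)$ contains the kernel of a homomorphism $M\to A_p^n$. This proves (ii). For (iii) take $n=q/p$. By (i), $C_p^n$ centralizes $M$, so it is trivial.
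\end{proof}

For integers $0\leq a,b\leq r$ define
$$\sigma(a,b)=\begin{cases}\tau(a,b)-r&\mbox{if }a+b\geq2,\\0&\mbox{if }a+b\leq1.\end{cases}$$

\begin{lem}\label{sigma}
We have $\sigma(a,b)\geq0$. If $a,b\geq1$, then $\sigma(a,b)\geq a$. If $b\geq3$, then $\sigma(a,b)\geq b$.
\end{lem}

\begin{proof}
For $a,b\geq1$ we have
$$\sigma(a,b)-a=\tfrac12\big((a-1)(r-b)+(b-1)(r-a)\big)\geq0.$$
If $ab=0$ and $a+b\geq2$, then $\tau(a,b)\geq r+1$. This proves the first two assertions. For $3\leq b\leq r$ the function $\sigma(a,b)-b$ is affine in $a$. Its values at $a=0$ and $a=r$ are $b(r-1)/2-r$ and $(r+1)(r-b)/2$, and both are nonnegative.
\end{proof}

The next statement is the one that we prove by induction. For $M=G$ it says that $\eps(G)\leq1$.

\begin{prop}\label{pair}
Let $G$ be admissible and let $M$ be a normal subgroup such that $G/M$ is cyclic of order $d$. Then
$$\eps(G)\leq d^{(r+1)/2}\prod_qp^{-\sigma(a_q,b_q)}.$$
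\end{prop}

\begin{proof}
We use induction on $|G|$. Suppose first that $M<G$, and keep the notation of Lemma \ref{cyclic}. Say that $q$ is

\smallskip
of \emph{type I} if $(a_q,b_q)=(0,1)$ and $c_q>\kappa-1$;

of \emph{type II} if $(a_q,b_q)=(1,0)$ and $c_q>\kappa$.

\smallskip\noindent
For every other $q$ we have $c_q-\tau(a_q,b_q)\leq-\sigma(a_q,b_q)$, by Lemma \ref{cyclic}(iii) and the bound $c_q\leq r$. Hence
\begin{equation}\label{loss}
\eps(G)\leq\eps(M)\,d\,\Delta_1\Delta_2\prod_qp^{-\sigma(a_q,b_q)},
\end{equation}
where
$$\Delta_1=\prod_{q\text{ of type I}}p^{\,c_q-\kappa+1},\qquad\Delta_2=\prod_{q\text{ of type II}}p^{\,c_q-\kappa}.$$
It suffices to show that $\eps(M)\Delta_1\Delta_2\leq d^{(r-1)/2}$.

For a prime $p$, let $j=j(p)$ be the number of powers $q$ of $p$ with $a_q+b_q\geq2$. Then $A_p^{p^j}\times B_p^{p^j}$ is cyclic. The numbers $a_q$, $b_q$, $c_q$ do not increase along the powers of $p$. So the powers of $p$ of type I or II are $p^{j+1},\dots,p^{j+m}$ for some $m=m(p)\geq0$, and they all have the same type. Let $\pi_1$ and $\pi_2$ be the disjoint sets of primes for which $m>0$ and this type is I and II, respectively. Put
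$$E(p)=\{w\in C_p^{p^j}\mid w^{p^m}=1\},$$
so that $\rho_{p^i}(E(p))=c_{p^{j+i}}$ for $1\leq i\leq m$. The natural map $C\to A$ takes $E(p)$ into $A_p^{p^j}$.

\smallskip
\emph{Step 1: the factor $\Delta_1$.} For $p\in\pi_1$ we have $A_p^{p^j}=1$, and $(B_p^\circ)^{p^j}$ is cyclic of order at least $p^m$. Let $Y(p)$ be its subgroup of order $p^m$, and put
$$Y=\prod_{p\in\pi_1}Y(p),\qquad E=\prod_{p\in\pi_1}E(p),\qquad e_q=\rho_q(E).$$
Then $Y$ is cyclic, central in $M$ and normal in $G$. The image of $E$ in $A$ is trivial, so $E\leq M'R/R=D(M)$. Lemma \ref{cyclic}(i) gives $[E,M]\leq Y$ and $[E,G']=1$. For $q$ dividing $|Y|$ we have $e_q>(r+1)/2$, and
$$\Delta_1=\prod_{q\mid\,|Y|}p^{\,e_q-(r+1)/2}.$$

Apply Lemma \ref{central} to the group $M$ and its subgroup $Y$, and let $F$, $X$, $K_0$ and $S$ refer to this situation. Since $E\leq F/Z_M$ and $e_q\geq2$ for all $q$ dividing $|Y|$, the hypothesis of part (iv) holds. The quotient $X_0=M/C_M(E)$ of $X$ is isomorphic to $E$, by the commutator pairing into $Y$. The element $x$ acts trivially on $X_0$, because $G'\leq C_M(E)$. Regard $\Sym(X_0,Y)$ as a subgroup of $\Sym(X,Y)$, and let $S_0$ be its intersection with $S$.

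Let $x$ act on $Y$ as the $\lambda$-th power map. The subgroup $K_0$ is normal in $G$, and if $u\in K_0$ and $\beta_u\in S_0$, then
$$\beta_{u^x}(y^x,z^x)=\beta_u(y,z)^x=\beta_u(y^x,z^x)^\lambda.$$
Hence $\beta_{[u,x]}=\beta_u^{\lambda-1}$. So $S_0^{\lambda-1}$ lies in the image of $K_0\cap G'$ in $S$. This image is a section of $D(G)$, so $S_0^{\lambda-1}$ has rank at most $r$. Setting $h=\gcd(\lambda-1,|Y|)$, we conclude that $\rho_q(S_0)\leq r$ whenever $q$ divides $|Y|$ but not $h$.

For these $q$ we have
$$\binom{e_q+1}2-r\geq e_q-\frac{r+1}2,$$
because $e_q(e_q-1)\geq2e_q-2\geq r$. For $q$ dividing $h$ we use only $\rho_q(S_0)\leq\binom{e_q+1}2$ and $e_q-(r+1)/2\leq(r-1)/2$. It follows that
$$|\Sym(X,Y):S|\geq|\Sym(X_0,Y):S_0|\geq\Delta_1h^{-(r-1)/2}.$$

Since $x^d$ centralizes $R$, the operator $1+x+\dots+x^{d-1}$ annihilates $B^\circ=[R,x]$. Thus $|Y|$ divides $1+\lambda+\dots+\lambda^{d-1}$. Reducing modulo $h$ shows that $h$ divides $d$. Now Lemma \ref{central}(iv) yields
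\begin{equation}\label{one}
\eps(M)\Delta_1\leq d^{(r-1)/2}\eps(M/Y).
\end{equation}

\emph{Step 2: the factor $\Delta_2$.} Put
$$U=\prod_{p\in\pi_2}E(p),\qquad n=\prod_{p\in\pi_2}p^{m(p)},\qquad L=C_M(U),$$
so that $\Delta_2=\prod_{q\mid n}p^{\rho_q(U)-\kappa}$. For $p\in\pi_2$ we have $B_p^{p^j}=1$, and $A_p^{p^j}$ is cyclic. By Lemma \ref{cyclic}(ii), $L$ is normal in $M$ and $M/L$ is cyclic. Its order divides $n$, since $U^n=1$. Also $Y\leq\Z(M)\leq L$. Let $\hat B$, $\hat a_q$ and $\hat b_q$ be the data attached to the pair $(M/Y,L/Y)$.

The image of $U$ in $A$ is cyclic, so $U_0=U\cap D(M)$ satisfies $\rho_q(U_0)\geq\rho_q(U)-1$. The kernel $F/Z_M$ of $D(M)\to D(M/Y)$ is a $\pi_1$-group, so $U_0$ embeds in $D(M/Y)$. Its image lies in $\hat B$, because $U_0$ centralizes $L$. Hence $\hat b_q\geq\rho_q(U)-1$.

If $q$ divides $n$, then $r\geq\rho_q(U)>(r+3)/2$. This forces $r\geq4$ and $\rho_q(U)\geq4$, so $\hat b_q\geq3$. Lemma \ref{sigma} gives $\sigma(\hat a_q,\hat b_q)\geq\rho_q(U)-1$ for these $q$, and $\sigma(\hat a_q,\hat b_q)\geq0$ for all others. By the induction hypothesis for $(M/Y,L/Y)$,
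\begin{equation}\label{two}
\eps(M/Y)\leq n^{(r+1)/2}\prod_{q\mid n}p^{1-\rho_q(U)}=\Delta_2^{-1}.
\end{equation}
Both steps remain valid if $\pi_1$ or $\pi_2$ is empty, in which case $Y=1$ or $L=M$, respectively. Inequalities (\ref{loss}), (\ref{one}) and (\ref{two}) prove the proposition for $M<G$.

\smallskip
It remains to show that $\eps(G)\leq1$. This is clear if $G$ is abelian. Otherwise apply Lemma \ref{minimal} to a minimal normal subgroup $Y\leq G'$. In the first alternative $\eps(G)\leq\eps(G/Y)\leq1$ by induction. In the second, the case just proved and Lemma \ref{sigma} give
$$\eps(G)\leq p^{(r+1)/2-\sigma(a_p,b_p)}\leq p^{(r+1)/2-a_p}<1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $D(G)=1$, then $G=\Z_2(G)$, so we may assume that $r\geq1$. For finite $G$ the theorem is the case $M=G$ of Proposition \ref{pair}.

In general, let $g_1,\dots,g_k$ lie in distinct cosets of $\Z_2(G)$. For $i\neq j$ choose $y_{ij},z_{ij}\in G$ with $[g_i^{-1}g_j,y_{ij},z_{ij}]\neq1$, and let $G_0$ be generated by all the $g_i$, $y_{ij}$ and $z_{ij}$. The centralizer in $G_0$ of the finite group $D(G_0)$ has finite index and is nilpotent of class at most $3$. So $G_0$ is finitely generated and nilpotent-by-finite, hence residually finite. Take a finite quotient $\bar G$ of $G_0$ in which all the chosen commutators are nontrivial. Since $D(\bar G)$ is a section of $D(G)$,
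$$k\leq|\bar G:\Z_2(\bar G)|\leq|D(\bar G)|^\kappa\leq|D(G)|^\kappa.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Let $W$ be the additive group of functions $\mathbb Z^r\to\mathbb Z/n\mathbb Z$ spanned by
$$1,\qquad x_i,\qquad \binom{x_i}2,\qquad x_ix_j\quad(i<j).$$
Taking finite differences shows that these functions form a basis over $\mathbb Z/n\mathbb Z$. Let $W_1$ be the span of $1,x_1,\dots,x_r$, and let $W_0$ be the group of constant functions. The group $X=(\mathbb Z/2n\mathbb Z)^r$ acts on $W$ by translation of the argument. For $G=W\rtimes X$ we have $G'=W_1$ and $Z_G=W_0$, so $D(G)\cong(\mathbb Z/n\mathbb Z)^r$.

An element of $\Z_2(G)$ centralizes $W_1$, so its component in $X$ lies in $nX$. Conversely $[W,nX]\leq W_0$, so $nX\leq\Z_2(G)$. A function lies in $\Z_2(G)$ exactly when its first differences are constant, that is, when it lies in $W_1$. Thus $\Z_2(G)=W_1\times nX$, and
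$$|G:\Z_2(G)|=n^{\binom{r+1}2+r}=|D(G)|^{(r+3)/2}.$$

(ii) Let $p$ be an odd prime and $U=(\mathbb Z/p^2\mathbb Z)^r$. The matrices in $\mathrm{GL}_r(\mathbb Z/p^2\mathbb Z)$ that are scalar modulo $p$ form an abelian group $\Gamma$ of order $(p-1)p^{r^2}$, which contains $-1$. Hence $G=U\rtimes\Gamma$ has $G'=U$ and $\Z(G)=1$. So $|G'|=p^{2r}$ and $|G:\Z_2(G)|=(p-1)p^{r^2+2r}$. Letting $p\to\infty$ gives $c\geq(r+1)^2/(2r)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ag84} M. Aschbacher and R. Guralnick, Some applications of the first cohomology group, \emph{J. Algebra} \textbf{90} (1984), 446--460.

\bibitem{ag89} M. Aschbacher and R. M. Guralnick, On abelian quotients of primitive groups, \emph{Proc. Amer. Math. Soc.} \textbf{107} (1989), 89--95.

\bibitem{hall} P. Hall, Finite-by-nilpotent groups, \emph{Proc. Cambridge Philos. Soc.} \textbf{52} (1956), 611--616.

\bibitem{hn} H. Heineken and D. Nikolova, Class two nilpotent capable groups, \emph{Bull. Austral. Math. Soc.} \textbf{54} (1996), 347--352.

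\bibitem{isa} I. M. Isaacs, Derived subgroups and centers of capable groups, \emph{Proc. Amer. Math. Soc.} \textbf{129} (2001), 2853--2859.

\bibitem{mag} A. Magidin, Capable groups of prime exponent and class two, arXiv:math/0401423.

\bibitem{ps05} K. Podoski and B. Szegedy, Bounds for the index of the centre in capable groups, \emph{Proc. Amer. Math. Soc.} \textbf{133} (2005), 3441--3445.

\bibitem{ps07} K. Podoski and B. Szegedy, On finite groups whose derived subgroup has bounded rank, arXiv:0706.3246.

\end{thebibliography}

\end{document}
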